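\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\scal}[1]{\langle #1 \rangle}
\newcommand{\dvol}{\,d{\rm vol}_G}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of the sharp low frequency resolvent estimate
on asymptotically conical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On an asymptotically conical manifold of dimension $n\geq 3$, Bouclet and Royer
proved that $\scal{r}^{-1}(-\Delta_G-z)^{-1}\scal{r}^{-1}$ is bounded on $L^2$,
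uniformly for small $\re(z)$. We give a short self-contained proof of this
theorem in its full generality. It consists in testing the equation against
three multipliers and using the Hardy inequality. Only one radial derivative of
the metric has to be controlled at infinity, and the weight can be improved
beyond the wavelength.
\end{abstract}

\section{Introduction and main results}

Uniform bounds for the resolvent near zero energy are a basic input for global
in time smoothing and Strichartz estimates. On $\R^n$, $n\geq3$, such a bound
holds with the weight $\scal{x}^{-s}$ on both sides if and only if $s\geq 1$.
The main result of Bouclet and Royer \cite{BR} is that the endpoint $s=1$ remains
admissible on any asymptotically conical manifold. The purpose of this paper is
to derive their theorem from a few integrations by parts.

We first fix the setting. Let $(\cM,G)$ be a smooth connected Riemannian
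manifold of dimension $n\geq3$, possibly with boundary. We assume that $\cM$ is
the union of a compact manifold with boundary $\cK$ and of an end
$[R_0,\infty)\times\cS$, attached to $\cK$ along $\{R_0\}\times\cS$, where
$(\cS,h_0)$ is a closed Riemannian manifold. On the end we write
\[
G=a(r)\,dr^2+2r\,b(r)\,dr+r^2h(r),
\]
where $a(r)$, $b(r)$ and $h(r)$ are a function, a $1$-form and a metric on $\cS$.
We assume that for some $\rho>0$, uniformly on $\cS$ and with norms taken with
respect to $h_0$,
\begin{equation}\label{decay}
|\partial_r^j(a-1)|+|\partial_r^j b|+|\partial_r^j(h-h_0)|\leq C r^{-j-\rho},
\qquad j=0,1 .
\end{equation}
Decreasing $\rho$ if necessary, we take $\rho\leq1$. In \cite{BR}, the bound
(\ref{decay}) is assumed for all $j$ and for all derivatives along $\cS$, so the
manifolds of that paper are all included here.

From now on, $r:\cM\to[1,\infty)$ is a smooth function which agrees with the
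radial coordinate outside a compact set. Modifying $r$ on a compact set only
changes $\scal{r}=(1+r^2)^{1/2}$ by a bounded factor. We let $P$ be the Friedrichs
extension of $-\Delta_G$ on $C_0^\infty=C_c^\infty(\cM\setminus\partial\cM)$, that
is the Dirichlet Laplacian. Its form domain $H_0^1$ is the closure of
$C_0^\infty$ in $H^1(\cM)$. We denote by $(\cdot,\cdot)$ the inner product of
$L^2=L^2(\cM,d{\rm vol}_G)$, linear in the first variable, and by $\|\cdot\|$ its
norm.

\begin{theo}[{\cite[Theorem 1.1]{BR}}]\label{main}
There are constants $\varepsilon_0,C>0$ such that
\[
\big\|\scal{r}^{-1}(P-z)^{-1}\scal{r}^{-1}\big\|_{L^2\to L^2}\leq C
\]
whenever $z\in\C\setminus\R$ and $|\re(z)|<\varepsilon_0$.
\end{theo}

The proof in \cite{BR} normalizes the volume density by a change of coordinates,
extends the end to a complete cone, and develops a Mourre theory on that cone. It
then returns to $\cM$ through resolvent identities and compactness arguments,
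which also call for a bound on the square of the model resolvent. The same
machinery gives estimates on powers of the resolvent
\cite[Theorems 1.2 and 1.3]{BR}. These are separate results, which we neither use
nor reprove.

For weights $\scal{r}^{-s}$ with $s>1$ on asymptotically Euclidean spaces, we refer to
\cite{BH,Bo,BB}. Two other works reach the critical weight on manifolds without
boundary. Vasy \cite{Va} proves microlocal estimates in b-Sobolev spaces of
variable order. Rodnianski and Tao \cite{RT} use elementary methods to bound
$\scal{r}^{-3/2+\sigma}(P-z)^{-1}\scal{r}^{-1/2-\sigma}$ for small $\sigma>0$,
which gives the weight $\scal{r}^{-1}$ by duality and interpolation. They work with
metrics in the normal form $dr^2+r^2h(r)$, with an additional smoothness
assumption at infinity.

Our argument works directly on $\cM$, in the given coordinates. Apart from
calculus, it uses only interior elliptic regularity and the Poincar\'e inequality
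on a compact manifold. It gives the following slightly stronger statement at no
extra cost.

\begin{theo}\label{refined}
For $z\in\C\setminus\R$, set
\[
k=\max(\re(z),0)^{1/2},\qquad m=r^{-1}\scal{kr}^{\frac{1-\rho}{2}} .
\]
There are constants $\varepsilon_0,C>0$ such that
$\|m(P-z)^{-1}m\|_{L^2\to L^2}\leq C$ whenever $\re(z)<\varepsilon_0$.
\end{theo}

Since $\scal{r}^{-1}\leq m$, Theorem \ref{refined} contains Theorem \ref{main}.

The idea is as follows. Below the wavelength, that is for $r\ll1/k$, the Hardy
inequality makes $P-k^2$ coercive, whatever the geometry of $\cK$. A weighted
energy estimate therefore reduces the problem to controlling $u=(P-z)^{-1}f$,
without any derivative, in the region $r\gtrsim1/k$. For this we use the
multiplier
\[
\big(1-\scal{kr}^{-\rho}\big)\Big(\partial_r+\frac{n-1}{2r}\Big)u .
\]
Its coefficient is $O(k^2r^2)$. As a result, cutting it off near $\cK$ and
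replacing the conical metric by $G$ produce only errors of relative size
$k^\rho$, which can be absorbed.

The ingredients are classical. Radial multipliers go back to Morawetz \cite{Mo},
and the weighted energy identity is the one used by Agmon \cite{Ag}. On an exact
cone, our Lemma \ref{identity} is the spherical energy identity of
\cite{CV,RT,Da}. The sign conditions on the multiplier and the treatment of
$\im(z)$ are standard in that method, see for instance \cite{Da,Sh,LLST}, and a
coefficient behaving like $r^2$ near the origin appears in \cite{Sh}. Multipliers
rescaled to the wavelength are used in \cite{MMT}, and the splitting at
$r\sim1/k$ is used in \cite{BR,BB}. Absorbing the errors of a truncated commutator
at low frequency by a Hardy inequality is an idea of Vasy and Wunsch
\cite{VW1,VW2}, who apply it to spectrally localized functions. Our contribution
is the way these ingredients are combined in Propositions \ref{energy} and
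\ref{morawetz}, which close on each other without any spectral cutoff.

In Section \ref{proofs} we prove the theorems, assuming Proposition
\ref{morawetz}. That proposition is proved in Section \ref{multiplier}.

\section{Proofs of the main results}\label{proofs}

We fix $R$ so large that $\{r\geq R\}$ is the part $[R,\infty)\times\cS$ of the
end, with $r$ as its radial coordinate. By (\ref{decay}), $G$ is uniformly
equivalent to $dr^2+r^2h_0$ there, and $|\nabla r|$ is bounded on $\cM$. The
constants implied by $\lesssim$ never depend on $z$ or on the functions being
estimated. We begin with the Hardy inequality, and include its standard proof.

\begin{prop}\label{hardy}
For all $u\in H_0^1$, we have $\|r^{-1}u\|\lesssim\|\nabla u\|$.
\end{prop}

\begin{proof}
We may assume that $u\in C_0^\infty$. For each $\omega\in\cS$,
\[
(n-2)\int_R^\infty|u|^2r^{n-3}\,dr
=-R^{n-2}|u(R,\omega)|^2-2\re\int_R^\infty\bar u\,\partial_ru\;r^{n-2}\,dr .
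\]
Dropping the boundary term, using the Cauchy-Schwarz inequality and integrating
over $\cS$, we get $\|r^{-1}u\|_{L^2(r>R)}\lesssim\|\nabla u\|$. On the compact
connected manifold $\Omega=\{r\leq R+1\}$, the Poincar\'e inequality gives
$\|u-c\|_{L^2(\Omega)}\lesssim\|\nabla u\|$, where $c$ is the mean of $u$ over
$\Omega$. Comparing the two bounds on $\{R<r<R+1\}$ shows that
$|c|\lesssim\|\nabla u\|$. Hence $\|u\|_{L^2(\Omega)}\lesssim\|\nabla u\|$.
\end{proof}

In the rest of the paper, $z\in\C\setminus\R$ satisfies $\re(z)\leq1$, and we set
$\eta=\im(z)$. Besides $m$, we use the weights
\[
w=\scal{kr}^{-\frac{1+\rho}{2}}\leq1,\qquad \tau=\frac{kr}{\scal{kr}}\leq1 .
\]
Directly from the definitions,
\begin{equation}\label{weights}
m^2=(k^2+r^{-2})w^2,\qquad \tau m=kw,\qquad |\nabla w|\lesssim kw .
\end{equation}
We fix $f\in C_0^\infty$ and let $u=(P-z)^{-1}f$. Then $u\in H_0^1$, and $u$ is
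smooth in the interior of $\cM$ by elliptic regularity. We introduce the finite
quantities
\[
F=\|m^{-1}f\|,\qquad N=\big(\|w\nabla u\|^2+\|mu\|^2\big)^{1/2} .
\]
Since $m$ is smooth, positive and bounded, Theorem \ref{refined} follows by
density once we show that $\|mu\|\lesssim F$.

The first multiplier is $u$ itself. The imaginary and real parts of
$((P-z)u,u)=(f,u)$, together with $|(f,u)|\leq F\|mu\|$, give
\begin{equation}\label{basic}
|\eta|\,\|u\|^2\leq F\|mu\|,\qquad \|\nabla u\|^2\leq k^2\|u\|^2+F\|mu\| .
\end{equation}
The second multiplier is $w^2u$.

\begin{prop}\label{energy}
We have
\[
N^2\lesssim FN+\int_\cM\tau^2|mu|^2\dvol .
\]
\end{prop}

\begin{proof}
Since $\re(\nabla u,\nabla(w^2u))=\|\nabla(wu)\|^2-\|u\nabla w\|^2$, testing the
equation against $w^2u\in H_0^1$ yields
\[
\|\nabla(wu)\|^2=\re(f,w^2u)+\re(z)\|wu\|^2+\|u\nabla w\|^2
\lesssim FN+k^2\|wu\|^2 .
\]
By (\ref{weights}) and Proposition \ref{hardy} applied to $wu$,
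\[
N^2=\|w\nabla u\|^2+\|r^{-1}wu\|^2+k^2\|wu\|^2
\lesssim\|\nabla(wu)\|^2+k^2\|wu\|^2 .
\]
The result follows, since $kw=\tau m$.
\end{proof}

The third multiplier controls the same integral with one more power of $\tau$.

\begin{prop}\label{morawetz}
If $|\eta|\leq k^2$, then
\[
\int_\cM\tau^3|mu|^2\dvol\lesssim FN+k^\rho N^2 .
\]
\end{prop}

\noindent{\it Proof.} See Section \ref{multiplier}.

\begin{proof}[Proof of Theorems \ref{main} and \ref{refined}]
Assume first that $k^2\leq|\eta|$, which includes the case $\re(z)\leq0$. By
(\ref{weights}), Proposition \ref{hardy} and (\ref{basic}),
\[
\|mu\|^2\lesssim k^2\|u\|^2+\|\nabla u\|^2\leq 2|\eta|\,\|u\|^2+F\|mu\|\leq3F\|mu\|,
\]
so $\|mu\|\lesssim F$.

Assume next that $|\eta|\leq k^2$. For any $\delta\in(0,1)$ we have
$\tau^2\leq\delta^2+\delta^{-1}\tau^3$. Propositions \ref{energy} and
\ref{morawetz} therefore give
\[
N^2\leq C\delta^{-1}FN+C\big(\delta^2+\delta^{-1}k^\rho\big)N^2 ,
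\]
with $C$ independent of $\delta$, $z$ and $f$. We choose $\delta$ such that
$C\delta^2\leq1/4$, and then $\varepsilon_0\leq 1$ such that
$C\delta^{-1}\varepsilon_0^{\rho/2}\leq1/4$. For $k^2<\varepsilon_0$ the last term
is at most $N^2/2$, hence $\|mu\|\leq N\lesssim F$.
\end{proof}

\section{Proof of Proposition \ref{morawetz}}\label{multiplier}

\subsection{A multiplier identity on the end}

We work on $(R,\infty)\times\cS$. A prime stands for $\partial_r$, and $\iint$ for
integration with respect to $dr\,d{\rm vol}_{h_0}$. We set
\[
\nu=\frac{n-1}{2}\geq1,\qquad v=r^\nu u,\qquad
Jv=\big(v',\ r^{-1}d_\cS v,\ r^{-1}v,\ kv\big).
\]
For each $r$, $Jv$ is a section of the complexification of
$\R\oplus T^*\cS\oplus\R\oplus\R$. We equip this bundle with the metric given by
$h_0$, which does not depend on $r$, and denote this metric by a dot. Note that
\begin{equation}\label{Jbound}
|Jv|^2\lesssim r^{n-1}\big(|\nabla u|^2+(k^2+r^{-2})|u|^2\big).
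\end{equation}

\begin{lemm}\label{identity}
Let $\gamma(r)$ be a smooth real function supported in $(R,\infty)$, with $\gamma$
and $\gamma'$ bounded, and let $\phi=\gamma\,(u'+\nu u/r)$. Then
\begin{equation}\label{id}
2\re\big((P-k^2)u,\phi\big)=\iint(B_0+B_1)Jv\cdot\overline{Jv},
\end{equation}
where $B_1$ is symmetric with $|B_1|\lesssim(|\gamma|/r+|\gamma'|)\,r^{-\rho}$, and
\[
B_0=\diag\Big(\gamma',\ \ \frac{2\gamma}{r}-\gamma',\ \
\nu(\nu-1)\Big(\frac{2\gamma}{r}-\gamma'\Big),\ \ \gamma'\Big).
\]
\end{lemm}

\begin{proof}
Assume first that $\gamma$ has compact support. Then $\phi\in C_0^\infty$, and we set
$\psi=r^\nu\phi=\gamma v'$.

We start by expressing the quadratic form in terms of $J$. Using $h_0$, we regard
$A=\left(\begin{smallmatrix}a&b\\ b^{T}&h\end{smallmatrix}\right)$ as a positive
symmetric endomorphism of $\R\oplus T^*\cS$, and we let $\mu=(\det A)^{1/2}$. Then
$d{\rm vol}_G=\mu r^{n-1}dr\,d{\rm vol}_{h_0}$ and
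$|\nabla u|^2=A^{-1}Du\cdot\overline{Du}$, where $Du=(u',r^{-1}d_\cS u)$. Moreover
$r^\nu Du=LJv$, where $L$ is the constant map $L(V_1,V_2,V_3,V_4)=(V_1-\nu V_3,V_2)$.
Thus
\[
\big((P-k^2)u,\phi\big)=\iint\Big(\mu A^{-1}LJv\cdot\overline{LJ\psi}-\mu k^2v\bar\psi\Big).
\]
We separate the conical part, which corresponds to $A=I$ and $\mu=1$. In that part,
an integration by parts gives
\[
\int\Big(v'-\frac{\nu v}{r}\Big)\Big(\bar\psi'-\frac{\nu\bar\psi}{r}\Big)dr
=\int\Big(v'\bar\psi'+\frac{\nu(\nu-1)}{r^2}v\bar\psi\Big)dr .
\]
We obtain
\begin{equation}\label{form}
\big((P-k^2)u,\phi\big)=\iint QJv\cdot\overline{J\psi},
\end{equation}
where $Q=Q_0+Q_1$ is real and symmetric, with
\[
Q_0=\diag\big(1,1,\nu(\nu-1),-1\big),\qquad
Q_1=L^T(\mu A^{-1}-I)L-(\mu-1)\diag(0,0,0,1).
\]
Note that $Q_1$ does not depend on $k$ and that, by (\ref{decay}),
$|Q_1|+r|Q_1'|\lesssim r^{-\rho}$.

Next, a componentwise computation shows that
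\[
J\psi=J(\gamma v')=\gamma\,(Jv)'+\Gamma Jv,\qquad
\Gamma=\diag\big(\gamma',\ \gamma/r,\ \gamma/r,\ 0\big).
\]
We insert this in (\ref{form}) and take twice the real part. Since
$2\re\big(QV\cdot\overline{V'}\big)=(QV\cdot\overline V)'-Q'V\cdot\overline V$ for
$V=Jv$, an integration by parts in $r$ gives (\ref{id}) with
\[
B_j=\Gamma Q_j+Q_j\Gamma-(\gamma Q_j)',\qquad j=0,1 .
\]
This is the stated formula for $B_0$, and the bound on $B_1$ follows from the one
on $Q_1$.

For a general $\gamma$, we apply the above to $\gamma(r)\theta(r/\ell)$, with
$\theta\in C_c^\infty(\R)$ equal to $1$ near $0$, and let $\ell\to\infty$. These
functions and their derivatives are uniformly bounded and converge pointwise to
$\gamma$ and $\gamma'$. Since $u$, $\nabla u$ and $Pu$ belong to $L^2$, both sides
of (\ref{id}) converge by (\ref{Jbound}) and dominated convergence.
\end{proof}

\subsection{Choice of the multiplier}

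We now assume that $|\eta|\leq k^2$, so that $k>0$ and $(P-k^2)u=f+i\eta u$. Let
$\chi(r)$ be smooth, nondecreasing, supported in $(R,\infty)$ and equal to $1$ on
$[R+1,\infty)$. We apply Lemma \ref{identity} with
\[
\gamma=\chi\beta,\qquad \beta=1-\scal{kr}^{-\rho}.
\]
The function $\beta$ satisfies
\begin{equation}\label{beta}
\beta'=\rho k\tau w^2,\qquad 0\leq r\beta'\leq2\beta\leq2\tau^2 .
\end{equation}
Indeed, $r\beta'\leq2\beta$ because $\beta$ is a concave function of $r^2$ which
vanishes at $0$, and $\beta\leq1-\scal{kr}^{-2}=\tau^2$.

\medskip
\noindent{\bf Lower bound for the right-hand side of (\ref{id}).}
By (\ref{beta}), we have $\gamma'\geq\chi\beta'\geq0$ and
$2\gamma/r-\gamma'\geq-\chi'\beta$. Since $\nu(\nu-1)\geq0$, it follows that
\[
B_0\geq\diag(0,0,0,\chi\beta')-C\chi'\beta\,I .
\]
Using (\ref{beta}) again, the compact support of $\chi'$ and $\rho\leq1$, we bound
all the errors at once:
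\[
\chi'\beta+|B_1|\lesssim\tau^2r^{-1-\rho}\leq(\tau/r)^{1+\rho}=k^{1+\rho}w^2 .
\]
Now $k^2\beta'=\rho k\tau^3m^2$ by (\ref{weights}), and $\iint w^2|Jv|^2\lesssim N^2$
by (\ref{Jbound}). Hence (\ref{id}) implies
\begin{equation}\label{lower}
k\int_\cM\chi\tau^3|mu|^2\dvol\lesssim|(f,\phi)|+|\eta|\,|(u,\phi)|+k^{1+\rho}N^2 .
\end{equation}

\medskip
\noindent{\bf The source terms.}
Since $\gamma\leq\tau^2\leq\tau$, we have $|\phi|\lesssim\tau\,(|\nabla u|+|u|/r)$. As
$\tau m=kw$ and $w/r\leq m$, this gives $\|m\phi\|\lesssim kN$, so that
\[
|(f,\phi)|\lesssim kFN .
\]
As $\tau\leq1$ and $\tau/r\leq k$, it also gives $\|\phi\|\lesssim\|\nabla u\|+k\|u\|$.
Therefore, by (\ref{basic}) and $|\eta|\leq k^2$,
\[
|\eta|\,|(u,\phi)|\lesssim|\eta|\big(k\|u\|^2+k^{-1}\|\nabla u\|^2\big)
\leq2k|\eta|\,\|u\|^2+k^{-1}|\eta|\,FN\leq3kFN .
\]
Dividing (\ref{lower}) by $k$, we arrive at
\[
\int_\cM\chi\tau^3|mu|^2\dvol\lesssim FN+k^\rho N^2 .
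\]
Finally, $(1-\chi)\tau^3\leq k^3(R+1)^3\lesssim k^\rho$, so the factor $\chi$ can be
dropped. This proves Proposition \ref{morawetz}. \hfill$\Box$

\end{document}
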